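# Control of Symmetric Systems by Successive Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

## Abstract

Linear theory ties the number of control parameters needed near a symmetric state to the dimensions of the irreducible representations of its symmetry group. We show that a nonlinear system can be controlled with far fewer. For a generic system with a finite symmetry group and one symmetry-preserving parameter, localized actuators give local controllability if and only if no nontrivial symmetry of the target fixes all of them. The minimal number of control sites is therefore the base size of the group. The result covers steady and periodic states of maps and steady states of flows, and the control stays small under weak symmetry violation. The same method controls a square lattice of any size with four parameters, and a field on a sphere with one global parameter and three point actuators.

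## I. Introduction

Every actuator attached to an experiment has a cost, so a control scheme should use few of them. Symmetry appears to work against this. It makes the multipliers of the target state degenerate, and linear feedback needs one input for each independent eigenvector belonging to an unstable multiplier. The purpose of this paper is to find how many actuators are needed when the nonlinearity of the system is also used.

We consider the map

$$x^{t+1}=F(x^t,v^t)+\sum_{j=1}^m u_j^t\,b_j,\qquad x^t\in V=\mathbb R^n. \tag{1}$$

A group $G$, finite unless stated otherwise, acts faithfully and orthogonally on $V$. The function $F$ is $C^\infty$ and satisfies $F(gx,v)=gF(x,v)$. The scalar $v$ is a *global parameter*, which preserves the symmetry, and the fixed vectors $b_j$ are the *actuators*. The target is a steady or periodic state of $F(\cdot,0)$ with isotropy group $H$.

Suppose the complex irreducible representations of $H$ in $V$ have dimensions $d_r$ and multiplicities $p_r$. Grigoriev and Cross [1] and Grigoriev [2] showed that controllability of the linearization at a steady state requires

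$$\bar n_u\ge\max_r d_r \tag{2}$$

parameters, and that this bound is typically attained. For period $\tau$ and a constant control matrix, Ref. [2] gives

$$\bar n_u\ge\Big\lceil\max_r\max(d_r/p_r,\ d_r/\tau)\Big\rceil. \tag{3}$$

It also notes that the actuators must break the symmetry completely:

$$h\in H\ \text{ and }\ hb_j=b_j\ \text{ for all } j\quad\Longrightarrow\quad h=e. \tag{4}$$

Representation theory was used for linear networks by Rubin and Meadows [3], and more recently in Refs. [4,5]. Condition (4) is known to be necessary for linear [6,7] and nonlinear [8] networks, and to be insufficient for linear ones.

Known positive results concern other settings. Nonlinearity reduces the number of inputs needed for accessibility of networks without symmetry constraints [9], but accessibility does not ensure that a target can be reached. Generic driftless systems with equivariant controls are controllable within each symmetry stratum [10], which they cannot leave. Absence of symmetry suffices for subspace controllability of certain spin chains [11].

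We prove that for localized actuators, condition (4) is sufficient for generic systems (1). The bounds (2) and (3) can thus be beaten by arbitrarily large factors. The idea is to use the actuators one after another. Those already in use move the system to less symmetric states, where the next actuator can reach new directions. Linearizing along an excursion that returns to the target is Coron's return method [12]; see also Ref. [13]. Our contribution is to iterate it along a chain of subgroups and to show that the chain alone decides the outcome.

Section II treats steady states and Sec. III periodic ones. Flows, inexact symmetry and state reconstruction are discussed in Secs. IV, V and VI. Section VII contains examples and Sec. VIII our conclusions.

## II. Time-Invariant States

### A. Local Controllability

Let $F(\bar x,0)=\bar x$. Write $w=(v^t,u^t)_{t=0}^{N-1}$ for a control sequence. Let $X(x,w)$ be the deviation from $\bar x$ after $N$ steps, starting from the deviation $x$.

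We call the system *locally controllable* if there are $N$, $C$ and $\gamma>0$ such that, for all small $x$ and $x'$, some sequence of length $N$ satisfies

$$X(x,w)=x',\qquad |w|\le C(|x|+|x'|)^\gamma. \tag{5}$$

The whole trajectory then stays within $O((|x|+|x'|)^\gamma)$ of the target. Measuring the state every $N$ steps and applying (5) with $x'=0$ gives a stabilizing nonlinear feedback that reaches the target in finite time. If the linearization is uncontrollable, then $\gamma\le1/2$, because the missing directions respond only at second order.

Below, $V^K$ is the subspace fixed by a group $K$, and $\mathrm{End}_K(V)$ is the algebra of matrices commuting with $K$. The isotropy group of $z$ is $G_z$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Condition (4) is necessary. If some $h\ne e$ in $H$ fixes all actuators, then the proper subspace fixed by $h$ contains the target and cannot be left under any control.

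### B. Chains of Invariant Subspaces

Suppose we have subspaces

$$\bar x\in E_0\subseteq E_1\subseteq\dots\subseteq E_l=V,$$

each mapped into itself by every $F(\cdot,v)$. Divide the actuators into groups $0,\dots,l$, where group $i$ spans a subspace $W_i\subseteq E_i$. Group $0$ may be empty.

A sequence has *level* $i$ if it uses only $v$ and the groups $0,\dots,i$. Such a sequence preserves $E_i$. Only the zero sequence has level $-1$.

For $w$ of level $i$, let $\mathcal C_i(w)$ be the derivative of $X(0,w)$ with respect to all controls of level $i$, regarded as a map into $E_i$. It is the controllability matrix along the trajectory driven by $w$. Define

$$\Delta_i(w)=\det\big[\mathcal C_i(w)\,\mathcal C_i(w)^\dagger\big]\qquad\text{for } w \text{ of level } i-1. \tag{6}$$

We make the following assumption.

> **(R)** The Jacobian at the target is invertible. For each $i$ there is a length for which the Taylor series of $\Delta_i$ at $w=0$ is not identically zero.

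For $i=0$ this is linear controllability in $E_0$. We show by induction that (5) holds for $x,x'\in E_i$ with sequences of level $i$.

Suppose it holds at level $i-1$ with an exponent $\gamma\le1$. For $i=0$ nothing is assumed, and we put $\gamma=1$. Since $\Delta_i\ge0$, assumption (R) gives a sequence $\bar w$ of level $i-1$ and an integer $k\ge0$ with

$$\Delta_i(s\bar w)\ge cs^{2k}$$

for small $s>0$. The singular values of $\mathcal C_i(s\bar w)$ are bounded above, so the smallest of them is at least $cs^k$.

The endpoint $X(0,s\bar w)$ lies in $E_{i-1}$ and is $O(s)$. By the induction hypothesis, we can append a sequence of level $i-1$ that returns it to the target. For $i=0$ no return is needed. We obtain a sequence $w_s$, of length independent of $s$, with

$$X(0,w_s)=0,\qquad |w_s|\le Cs^\gamma.$$

The return multiplies $\mathcal C_i(s\bar w)$ by a product of Jacobians. These preserve $E_i$ and have uniformly bounded inverses near the target. Hence $\mathcal C_i(w_s)$ has a right inverse $R_s$ with $\|R_s\|\le Cs^{-k}$. For $x,y\in E_i$ with $x$ and $R_sy$ small, Taylor's formula gives

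$$X(x,w_s+R_sy)=y+\rho(x,y),\qquad |\rho(x,y)|\le C\big(|x|+s^{-2k}|y|^2\big). \tag{7}$$

Given $x,x'\in E_i$, not both zero, put $r=|x|+|x'|$ and $s=r^{1/(2k+1)}$. Then $s^{-2k}r^2=sr$. For a large fixed $C'$ and small $r$, the continuous map $y\mapsto x'-\rho(x,y)$ therefore sends the ball $|y|\le C'r$ of $E_i$ into itself. By Brouwer's theorem it has a fixed point $y$.

The sequence $w_s+R_sy$ steers $x$ to $x'$ and has norm $O(s^\gamma+s^{k+1})$. This is (5) with exponent $\gamma/(2k+1)$, which completes the induction.

**Proposition 1.** *A system satisfying (R) is locally controllable.*

The argument used only smoothness and the invariance of the $E_i$. It also applies when the controls do not enter additively.

### C. Generic Systems

We next replace (R) by a condition that does not involve the particular equations. Fix a linear space $\mathcal M$ of smooth maps $V\to V$, all preserving every $E_i$. The main case is the space of all equivariant maps. Smaller spaces will be used for lattices.

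Let $\mathcal F$ be the affine space of smooth families with $F(\cdot,v)\in\mathcal M$ for all $v$ and $F(\bar x,0)=\bar x$. A property is *generic* if it holds on an open dense subset of $\mathcal F$, in the topology of $C^\infty$ convergence on compact sets.

It is enough to find, for each $i$, one *polynomial* family $F_i\in\mathcal F$ for which $\Delta_i$ is nonzero at some sequence, however large. Indeed, $\Delta_i$ is then a nonzero polynomial in $w$, so one of its Taylor coefficients is nonzero. That coefficient depends polynomially on finitely many derivatives of the family at $(\bar x,0)$. On every line $F+\theta(F_i-F)$ it is a nonzero polynomial in $\theta$. It is therefore nonzero on an open dense set. The same reasoning applies to the determinant of the Jacobian.

For $z\in V$, define the affine space of matrices

$$\mathcal J(z)=\{D\phi(z):\ \phi\in\mathcal M\text{ polynomial},\ \phi(z)=z\}.$$

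Let $\mathcal A(z)$ be the algebra with unit that it generates. We assume two things.

> **(a)** Some polynomial family $F_0\in\mathcal F$ has an invertible Jacobian at the target and satisfies $\Delta_0\ne0$.
>
> **(b)** For each $i\ge1$ and a dense set of $z\in E_{i-1}$, the space $\mathcal J(z)$ contains an invertible matrix and
> $$E_{i-1}+\mathcal A(z)W_i=E_i. \tag{8}$$

We need one fact from linear algebra. Let $\mathcal S$ be a nonempty set of invertible matrices preserving a subspace $E$, and let $\mathcal A$ be the algebra with unit that it generates. For a subspace $W$ and matrices $A_t\in\mathcal S$, put

$$Z_0=E,\qquad Z_{t+1}=A_tZ_t+W. \tag{9}$$

Choose a nonempty finite sequence of matrices for which the last space $Z$ has the largest possible dimension. Further steps cannot raise the dimension. Hence $TZ\supseteq W$ for every product $T$ of elements of $\mathcal S$, including the empty product.

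It follows that $Z$ contains every $T^{-1}W$. The matrices $T^{-1}$ span $\mathcal A$, because a matrix and its inverse are polynomials in each other. Thus

$$Z\supseteq E+\mathcal AW, \tag{10}$$

and this inclusion persists if the sequence is continued.

We now construct $F_i$ from $F_{i-1}$. Take a sequence at which $\mathcal C_{i-1}$ is onto $E_{i-1}$ for the family $F_{i-1}$. Small changes of its level $i-1$ controls move the final state over an open subset of $E_{i-1}$. We may therefore assume that the final state is a point $z$ as in (b), with $\mathcal C_{i-1}$ still onto.

The invertible elements of $\mathcal J(z)$ are dense in it, so they generate $\mathcal A(z)$. Choose such elements $A_t=D\phi_t(z)$, with $\phi_t(z)=z$, so that (10) holds for $E=E_{i-1}$ and $W=W_i$.

Extend the control sequence by one step for each $A_t$. In these steps use $u=0$ and distinct nonzero values $v_t$ that have not been used before. Put

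$$F_i(x,v)=F_{i-1}(x,v)+\sum_t\chi_t(v)\big[\phi_t(x)-F_{i-1}(x,v_t)\big]. \tag{11}$$

Here the polynomials $\chi_t$ satisfy $\chi_t(v_{t'})=\delta_{tt'}$. They have double zeros at $0$ and at all previously used values of $v$.

Then $F_i\in\mathcal F$, and the first part of the trajectory and its linearization are unchanged. During the added steps the state stays at $z$ and the Jacobians are the $A_t$. The range of $\mathcal C_i$ therefore contains the last space of the recursion (9), which is $E_i$ by (8) and (10). The extended sequence has level $i-1$, so $\Delta_i\not\equiv0$. Together with Proposition 1, this proves the general criterion.

**Theorem 1.** *If (a) and (b) hold, a generic family in $\mathcal F$ is locally controllable.*

### D. Conditions for Controllability

Let $\mathcal M$ now consist of all equivariant maps. Suppose that the points $z_j$ lie on distinct $G$-orbits, and prescribe

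$$\phi(z_j)=y_j\in V^{G_{z_j}},\qquad D\phi(z_j)=A_j\in\mathrm{End}_{G_{z_j}}(V). \tag{12}$$

An equivariant polynomial $\phi$ with these data exists. To obtain it, interpolate the consistent data $gy_j$ and $gA_jg^{-1}$ at all points $gz_j$, and average over $G$. In particular,

$$\mathcal J(z)=\mathcal A(z)=\mathrm{End}_{G_z}(V).$$

Take $E_0=V^H$. By (12), the Jacobian on $E_0$ and the vector $\partial_vF(\bar x,0)\in E_0$ can be prescribed freely. Choosing them to be a controllable pair, with invertible Jacobian, gives (a).

Call an actuator $b$ *localized* if the distinct vectors among $hb$, $h\in H$, are linearly independent. The basic example is a perturbation of one variable at one site of a network whose sites are permuted by $G$. The sites may have any number of internal variables.

Let $b_1,\dots,b_m$ be localized and satisfy (4). Put

$$K_0=H,\qquad K_i=K_{i-1}\cap G_{b_i},\qquad E_i=V^{K_i},\qquad W_i=\mathbb Rb_i.$$

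By (4), $E_m=V$.

An element of $G$ that fixes $E_{i-1}$ pointwise fixes $\bar x,b_1,\dots,b_{i-1}$, and so lies in $K_{i-1}$. Hence $G_z=K_{i-1}$ for all $z\in E_{i-1}$ outside finitely many proper subspaces.

Given $y\in E_i$, define a linear map $A$ by

$$A(gb_i)=gy,\qquad g\in K_{i-1}, \tag{13}$$

and let $A$ vanish on the orthogonal complement of these vectors. The definition is consistent, because the distinct vectors $gb_i$ are independent and the stabilizer $K_i$ of $b_i$ fixes $y$. The map $A$ commutes with $K_{i-1}$ and sends $b_i$ to $y$. Therefore

$$\mathrm{End}_{K_{i-1}}(V)\,b_i=E_i, \tag{14}$$

which gives (8). Combining Theorem 1 with the necessity of (4), we arrive at the main result.

**Theorem 2.** *Let $G$ be finite and let the actuators be localized. If (4) holds, a generic equivariant system (1) is locally controllable at the target. If (4) fails, no such system is.*

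A set of sites whose pointwise stabilizer in $H$ is trivial is called a *base*, and the least size of a base is the *base size* [14]. With the global parameter available, the minimal number of control sites thus equals the base size of $H$. This number is at most $\log_2|H|$, because each site in a minimal base at least halves the stabilizer.

Two extensions follow from the same argument.

**Dispensing with the global parameter.** Suppose that the permutation representation of $H$ on the orbit of $b_1$ contains no complex irreducible representation twice. This holds, for example, if an abelian group of translations in $H$ is transitive on that orbit.

Let $U_r$ denote the irreducible representations of $H$ in $V$. Frobenius reciprocity gives $\dim U_r^{K_1}\le1$. The complexification of $V^{K_1}$ is therefore a sum of spaces $\mathbb C^{p_r}$, on which the complexified algebra $\mathrm{End}_H(V)$ acts by arbitrary independent blocks. By (14), $b_1$ has a nonzero component in each of them.

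So $b_1$ is a cyclic vector in $V^{K_1}$ for some complex element of the algebra. Since cyclicity is the nonvanishing of a polynomial, it is also cyclic for some real invertible element. We can thus start the chain at $V^{K_1}$, with $b_1$ as group $0$, and (a) holds without $v$.

The only other use of $v$ was in (11), which we replace as follows. A small change of the last value of $u_1$ moves $z$ off the $G$-orbits of all earlier points of the trajectory, without changing its isotropy group. Choose points $z=z_0,z_1,\dots$ in the current subspace, with that isotropy group and on distinct new orbits. By (12), prescribe

$$F_i(z_t)=z_{t+1},\qquad DF_i(z_t)=A_t,$$

while keeping the values and Jacobians at the earlier points. The rest of the proof is unchanged.

**Corollary 1.** *At a steady state, if the orbit of one actuator carries a multiplicity-free permutation representation, Theorem 2 holds with no global parameter.*

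**Distributed actuators.** Let $V$ be any representation, and let

$$H=K_0\supset K_1\supset\dots\supset K_l=\{e\}$$

be a chain of isotropy groups. Decompose the complexification of $V$ under $K_{i-1}$ as $\bigoplus_rU_r\otimes\mathbb C^{p_r}$. Then $V^{K_i}$ complexifies to $\bigoplus_rU_r^{K_i}\otimes\mathbb C^{p_r}$, and the commuting algebra acts by arbitrary matrices on the second factors.

Each vector of $V^{K_i}$ has $p_r$ components in $U_r^{K_i}$. A set of vectors generates $V^{K_i}$ under the algebra exactly when these components span $U_r^{K_i}$ for every $r$. This is true of $m_i$ generic complex vectors, and hence of $m_i$ generic real ones, when

$$m_i=\max_r\big\lceil\dim U_r^{K_i}/p_r\big\rceil. \tag{15}$$

**Corollary 2.** *For any such chain, the global parameter and $m_1+\dots+m_l$ additive actuators make a generic equivariant system locally controllable. Group $i$ consists of $m_i$ generic vectors of $V^{K_i}$.*

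The one-step chain gives $1+\lceil\max_rd_r/p_r\rceil$ parameters for a steady state. This is one more than the linear lower bound (3) for infinite period. Longer chains can give much smaller numbers.

### E. Limits of the Criterion

Neither localization nor the global parameter can be dropped from Theorem 2 in general. Both examples below are quadratic obstructions, of the kind studied for flows in Ref. [15].

**A distributed actuator.** Let $S_3$ permute three sites, and take $\bar x=0$. Write $V=\mathbb R\oplus\mathbb C$, with coordinate $z$ on the second factor. Every equivariant family has the form [16]

$$z^{t+1}=Pz^t+Q(\bar z^t)^2+\beta u^t,$$

where $P$ and $Q$ are smooth real functions of the state and of $v$. A single actuator satisfies (4) exactly when $\beta^3\notin\mathbb R$.

Put $z=\beta(\xi+i\eta)$ and $\kappa=\bar\beta^2/\beta$, so that $\operatorname{Im}\kappa\ne0$. Then

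$$\eta^{t+1}=\big[P-Q(2\xi\operatorname{Re}\kappa+\eta\operatorname{Im}\kappa)\big]\eta+Q\,\xi^2\operatorname{Im}\kappa, \tag{16}$$

with the right side evaluated at time $t$. Suppose that $P_0>0$ and $Q_0\ne0$, where the subscript denotes the value at the target. The half-space $\eta\,Q_0\operatorname{Im}\kappa\ge0$ then cannot be left by a small trajectory. Local controllability fails on an open set of families, although (4) holds.

**No global parameter.** Let $S_3$ act on six sites by its regular representation, so that one site is a base. The two-dimensional representation occurs twice, and the two components of the actuator in these copies are independent over $\mathbb R$. We can therefore choose a copy $z$ in which its component satisfies $\beta^3\notin\mathbb R$.

Let $y$ collect the other four coordinates, and let $b'$ be the corresponding part of the actuator. Take

$$F(z,y)=(2z+Q\bar z^2,\ 3y),\qquad Q\operatorname{Im}\kappa=1,$$

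and define $Y=\eta+M\eta^2+\xi^2/4+\varepsilon|y|^2$. Up to cubic terms, $Y^{t+1}-2Y^t$ equals

$$\tfrac12\xi^2+\tfrac14(2\xi+u)^2+(2M-1)\eta^2-2Q\xi\eta\operatorname{Re}\kappa+\varepsilon\big(|3y+b'u|^2-2|y|^2\big).$$

This form is positive definite for large $M$ and small $\varepsilon>0$.

Any nearby equivariant map has a real double multiplier $\lambda$ close to $2$. Its left eigenspace contains a covector close to $\eta$ that annihilates the actuator. Using this covector as the linear term of $Y$, we still have $Y^{t+1}\ge\lambda Y^t$ for small states and controls. States with $Y>0$ must therefore leave a fixed neighborhood of the target. For an open set of maps, no small control at this site can stabilize it.

## III. Time-Periodic States

Let the target $\bar x^t$ have period $\tau$, and let $\mathcal F$ consist of the families having this orbit at $v=0$. All points of the orbit have the same isotropy group $H$ [2].

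Measure deviations from $\bar x^0$, and use sequences whose lengths are multiples of $\tau$. Require the whole orbit to lie in $E_0$ and the Jacobians along it to be invertible. Sections II B and II C then apply without change, since the sequence giving (10) can be lengthened at will.

It remains to verify (a) for $E_0=V^H$. Some care is needed, because a spatiotemporal symmetry may relate the Jacobians at different points of the orbit.

Let $k$ be the least positive integer with $\bar x^k=\sigma\bar x^0$ for some $\sigma\in G$. Then $\bar x^{t+k}=\sigma\bar x^t$ for all $t$, and $\sigma$ preserves $E_0$. The points $\bar x^0,\dots,\bar x^{k-1}$ lie on distinct $G$-orbits, so (12) applies to them.

Choose a controllable pair $(S,\beta)$ on $E_0$ with $S$ invertible, and prescribe the following data.

- For $t<k-1$, take $D_xF=I$ and $\partial_vF=0$.
- For $t=k-1$, take $D_xF=\sigma S$ on $E_0$, $D_xF=I$ on $E_0^\perp$, and $\partial_vF=\sigma\beta$.

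By equivariance, the linearized deviations $y^j=\sigma^{-j}\Delta x^{jk}$ in $E_0$ obey

$$y^{j+1}=Sy^j+\beta\,v^{jk+k-1}.$$

This system is controllable, so (a) holds.

**Theorem 3.** *Theorem 2 and Corollary 2 hold for every periodic target, whatever its period and spatiotemporal symmetry.*

Unlike (3), the resulting number of control sites is exact and does not depend on $\tau$.

## IV. Continuous-Time Systems

Consider a steady state of

$$\dot x=\Phi(x,v)+\sum_ju_jb_j, \tag{17}$$

where $\Phi$ is equivariant and the actuators are localized and satisfy (4). Hold the controls constant on intervals of length $T$. The sampled system has an invertible Jacobian and the same chain of invariant subspaces, so Proposition 1 applies.

Each Taylor coefficient of $\Delta_i$ is a real analytic function of $T$ and of finitely many derivatives of $\Phi$ at the target. Suppose one coefficient is nonzero for some $\Phi$ at $T=1$. It is then nonzero at $T=1$ for an open dense set of $\Phi$. For each such $\Phi$, it is nonzero for all sufficiently small $T>0$.

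To produce the required examples, repeat Sec. II C with fields of the form $e^{-|x|^2}$ times an equivariant polynomial. Their flows are complete and analytic in the controls. Hence $\Delta_i\not\equiv0$ again implies a nonzero Taylor series.

For (a), give the Jacobian distinct real eigenvalues on $E_0$. Give $\partial_v\Phi$ a nonzero component along each eigenvector. The sampled pair is then controllable.

In the inductive step, use the new values of $v$ in pairs.

1. On the first interval, let the field vanish at $z$ with any chosen Jacobian $S\in\mathrm{End}_{G_z}(V)$.
2. On the second, let the field vanish identically, so that varying the new actuator adds exactly $W_i$.

This realizes (9) with $A_t=e^S$. These matrices generate $\mathrm{End}_{G_z}(V)$, as is seen by differentiating $e^{\theta S}$ at $\theta=0$.

**Theorem 4.** *Theorem 2 holds for steady states of (17). The controls can be taken piecewise constant, and the control time arbitrarily short.*

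## V. Symmetry Violation

Reference [2] shows that a linear system with too few inputs needs diverging controls as a symmetry violation tends to zero. The controls constructed here do not diverge.

Let the symmetric system satisfy (R). Replace the right side of (1) by any continuous function that differs from it by at most $\epsilon$ near the target. This allows for imperfections of both the system and the actuators. The subspaces $E_i$ need not remain invariant.

Over a fixed number of steps, the endpoint changes by at most $C\epsilon$. In the last step of the induction in Sec. II B we have $E_l=V$, and the remainder in (7) merely gains a term $C\epsilon$. Repeating that step with $r=|x|+|x'|+\epsilon$ shows that the perturbed system can be steered from $x$ to $x'$ with

$$|w|\le C\big(|x|+|x'|+\epsilon\big)^\gamma. \tag{18}$$

The constants and the admissible neighborhood are independent of small $\epsilon$. The controllable region therefore does not shrink as the symmetry is restored.

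## VI. System Identification

The linear bound (2) also applies to the number of sensors [2]. It can be avoided if the actuators are used to probe the system.

Suppose the actuators satisfy (4); they need not be localized. Let the only output be $y^t=q\cdot x^t$, for any fixed $q\ne0$. Let $\mathcal O(w)$ be the derivative of the output record with respect to the initial state, evaluated at the target under the input $w$.

By (4), some point $z=\bar x^0+\sum_ju_jb_j$ has trivial isotropy group. Using (11) and (12), choose a polynomial family for which $F(\cdot,1)$ is the identity and $F(z,2)=z$. Choose the Jacobian at $(z,2)$ so that it forms an observable pair with $q$.

One step with $v=1$ takes the target to $z$. Following it by $n$ steps with $v=2$ and $u=0$ makes $\mathcal O$ injective. By the argument of Sec. II C, $\det(\mathcal O^\dagger\mathcal O)$ has a nonzero Taylor series at $w=0$ for generic $F$.

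Hence there are $\bar w$ and $k$ such that the smallest singular value of $\mathcal O(s\bar w)$ is at least $cs^k$ for small $s>0$. The second derivatives of the output record are bounded. Under the known input $s\bar w$, the record of *one* sensor therefore determines the initial state within a ball of radius $cs^k$ about the target.

## VII. Examples

The table compares the two theories at fully symmetric steady states. The last column refers to generic systems in the classes specified below.

| System | Linear theory needs at least | Sufficient here |
|---|---|---|
| Petersen symmetry | $5$ | 3 sites |
| Affine symmetry, $p$ sites | $p-1$ | 2 sites |
| $S_n$ symmetry, $n$ sites | $n-1$ | $v$ and $\lceil\log_2n\rceil$ distributed actuators |
| $L\times L$ lattice, $L$ even | $2L-2$ | $v$, one line and 2 sites |
| $k$-dimensional hypercube | $\binom{k}{\lfloor k/2\rfloor}$ | $v$ and $1+\lceil\log_2k\rceil$ sites |
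| Sphere, degrees up to $L$ | $2L+1$ | $v$ and 3 points |

### A. Symmetric Networks

Here the class consists of all equivariant maps.

The sites of the Petersen graph are the pairs from $\{1,\dots,5\}$, permuted by $S_5$. The representation splits into dimensions $1$, $4$ and $5$, so linear control needs five inputs [5]. The pairs $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ form a base, and no two pairs do. By Corollary 1, the minimal number of control sites is three.

For an odd prime $p$, let the maps $j\mapsto aj+b \pmod p$, $a\ne0$, permute $p$ sites. The representation splits into dimensions $1$ and $p-1$. Any two sites form a base, so two sites suffice for every $p$.

For $S_n$ acting on $n$ sites, the base size is $n-1$, and localized control gains nothing. Instead, split the sites repeatedly into nearly equal halves, and let $K_i$ permute the sites within the parts obtained after $i$ splittings. Each step has $m_i=1$ in (15). By Corollary 2, $\lceil\log_2n\rceil$ distributed actuators suffice together with $v$.

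### B. Coupled Map Lattices

Theorem 1 also applies to nearest-neighbor models. On a regular graph with degree $\nu$ and adjacency matrix $\Gamma$, take

$$F(x,v)=\Pi f(x,v),\qquad \Pi=(1-\nu\varepsilon)I+\varepsilon\Gamma.$$

The scalar map $f(\cdot,v)$ acts on each site. The coupling $\varepsilon\ne0$ is fixed, with $\Pi$ invertible, and *only the local map $f$ is generic*. The target is uniform and $E_0$ consists of the uniform states. The choice $f(\xi,v)=\xi+v$ gives (a).

Let $E$ be the space of functions constant on the orbits, or *cells*, of a group of graph symmetries. Suppose $z\in E$ takes different values on different cells. Then $\Pi^{-1}z\in E$, and we can interpolate $f(z)=\Pi^{-1}z$ with arbitrary slopes on the cells. Thus $\mathcal A(z)$ is generated by $\Gamma$ and the projectors onto the cells.

**Square lattice.** Take the sites $(i,j)\in\mathbb Z_L^2$, with $L\ge4$. For even $L$, the equation $\cos k_1+\cos k_2=0$ has $2L-2$ solutions among the allowed wave vectors. Linear control thus needs at least $2L-2$ parameters.

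We use three actuators: the indicator of the line $i=0$, the site $(1,0)$, and the site $(0,1)$. Let $E_1$ be the functions of $|i|$, let $E_2$ be the functions even in $j$, and let $E_3=V$. We check (8) for each step.

1. Successive powers of $\Gamma$ spread the first actuator outward one line at a time, so they generate $E_1$.

2. Let $P_a$ project onto the cell $|i|=a$. Powers of $P_1\Gamma P_1$ applied to the second actuator give $\delta_1\otimes y$ for every even function $y(j)$. Applying $P_0\Gamma$ gives $\delta_0\otimes y$. Applying $P_1\Gamma$ to this gives $(\delta_1+\delta_{-1})\otimes y$. The operators $P_{a+1}\Gamma$ then carry $\delta_{\pm1}\otimes y$ outward, and we obtain all of $E_2$.

3. Modulo $E_2$, a basis is given by $\delta_i\otimes(\delta_j-\delta_{-j})$ with $0<j<L/2$. These vectors occupy different cells. The matrix $\Gamma$, followed by a cell projector, takes each of them to any neighbor. Modulo $E_2$ the third actuator is a multiple of one of them, so it generates them all.

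Four parameters therefore suffice for every $L\ge4$.

**Hypercube.** On $\{0,1\}^k$, the eigenvalues of $\Gamma$ have multiplicities $\binom kj$. Take any base of the symmetry group as the control sites, placing the first at the origin. Powers of $\Gamma$ applied to this first actuator generate all functions of the number of ones.

At each later step, the current stabilizer permutes the coordinates within certain blocks. The cells are labeled by the number of ones in each block. Cutting $\Gamma$ with cell projectors gives, for each block, the operators $\Gamma_+$ and $\Gamma_-$ that raise or lower one coordinate.

Consider one block, in which the next control site has $a'$ zeros. Let $e_{r,r'}$ be the indicator of the configurations obtained from that site by lowering $r$ ones and raising $r'$ zeros. Then

$$\Gamma_+e_{0,r'}=(r'+1)e_{0,r'+1},\qquad \Gamma_-e_{r,r'}=(r+1)e_{r+1,r'}+(a'-r'+1)e_{r,r'-1},$$

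where terms with indices out of range are zero. By induction on $r$, the vector $e_{0,0}$ generates every $e_{r,r'}$. Different blocks act on different tensor factors, so we obtain all functions fixed by the next stabilizer. This is (8).

Thus a set of sites, together with $v$, controls the generic lattice exactly when it is a base. The sites after the first must distinguish all $k$ coordinates, which gives the known base size $1+\lceil\log_2k\rceil$ [17]. For $k=10$, five sites and $v$ replace at least 252 linear control parameters.

### C. Fields on a Sphere

Theorem 1 does not require a finite group. Let $G=O(3)$ act on the spherical harmonics of degree at most $L$, with $L\ge2$. Let $\mathcal M$ consist of all equivariant maps, and take a uniform target. The point actuator $b_p$ is defined by $b_p\cdot y=y(p)$ for all $y\in V$.

Let $\mathfrak gz$ be the tangent space to the orbit of $z$. If $S\in\mathrm{End}_{G_z}(V)$ vanishes on $\mathfrak gz$, then

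$$I+S\in\mathcal J(z). \tag{19}$$

To see this, define $\psi(g(z+y))=gSy$ for small $y\perp\mathfrak gz$. By the slice theorem this is a smooth equivariant map near the orbit, and an invariant cutoff extends it to $V$. It has $\psi(z)=0$ and $D\psi(z)=S$.

Polynomial approximation followed by averaging approximates these data by those of equivariant polynomials. The latter data form a finite-dimensional linear space, so they attain them exactly. Adding the identity map gives (19).

Choose three points $p_1,p_2,p_3$ not on a common great circle, and take $p_1$ as the pole and $p_2$ at longitude $\varphi=0$. Let $E_0$ be the constants, $E_1$ the axisymmetric functions, $E_2$ the functions even in $\varphi$, and $E_3=V$. The family $F=x+v\mathbf 1$ gives (a).

1. The vector $b_{p_1}$ has a nonzero component in each degree. The projectors onto the degrees therefore generate $E_1$ from it.

2. A generic $z\in E_1$ has isotropy group $O(2)$. In azimuthal order $j$, the vector $b_{p_2}$ has the component $\cos j\varphi\otimes\beta_j$, with $0\ne\beta_j\in\mathbb R^{L-j+1}$. The space $\mathfrak gz$ lies in order $j=1$ and has the polar profile $\partial_\theta z$. As $z$ varies, this profile ranges over $\mathbb R^L$, so generically it is independent of $\beta_1$. The maps in (19) can then send each $\beta_j$ anywhere, and we obtain $E_2$.

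3. A generic $z\in E_2$ has only the mirror symmetry, as its components of degrees one and two show. The odd part of $\mathfrak gz$ consists of the vectors $\omega z$, where $\omega$ ranges over the two-dimensional space of infinitesimal rotations about axes in the mirror plane.

   Each $\omega\ne0$ maps $E_2$ onto the odd functions, which have dimension $L(L+1)/2\ge3$. The equation $\omega z=b_{p_3}^{\rm odd}$, whose right side is nonzero, thus imposes at least three conditions on $z$. Since $\omega$ has two parameters, a generic $z$ solves it for no $\omega$. By (19), the third actuator then generates all odd functions.

Three points and $v$ therefore control a generic system for every $L\ge2$. Points on a common great circle violate (4), so three is the minimal number of points.

## VIII. Conclusions

The dimensions of the irreducible representations measure the cost of linear control, but they do not limit local controllability. For a generic system with a finite symmetry group and a global parameter, localized actuators succeed exactly when they break the symmetry of the target completely. Their minimal number and admissible positions can be found from the group alone.

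A global parameter cannot control a symmetric state by itself, yet it can make a small set of other actuators sufficient. Likewise, an actuator that breaks only part of the symmetry is useful because it leaves an invariant subspace in which excursions can be closed.

The results have limits. They concern generic systems, and a particular model must be checked against (R). For distributed actuators and general continuous groups we have given only sufficient conditions. Finally, we have not estimated the exponent $\gamma$ in (5). It may be small for long chains, in which case the saving in actuators is paid for by larger excursions and greater sensitivity to noise.
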